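# The second fundamental theorem for Brauer and BMW algebras over rings and at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer and Zhang proved that the annihilator of orthogonal or symplectic tensor space in the Brauer algebra has a single generator in characteristic zero and in large characteristic. They proved the same for the Birman–Murakami–Wenzl (BMW) algebra at generic $q$. We construct single generators over commutative rings and at roots of unity. The quantum orthogonal case requires an explicit condition on $q$, and the theorem fails at the excluded roots of unity. We also show that the published extension of the Lehrer–Zhang theorem to all odd characteristics is false, and we determine exactly when their generator works.

## 1. Results

Let $V$ have rank $m\ge1$, and put $n=\lfloor m/2\rfloor$. Put $N=m+1$ in the orthogonal case and $N=n+1$ in the symplectic case, and let $\ell=\lfloor N/2\rfloor$. Write
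$$F:B_r\longrightarrow \operatorname{End}(V^{\otimes r})$$
for the action of the Brauer or BMW algebra.

In the orthogonal Brauer algebra $B_N$, label the top vertices $1,\dots,N$ and the bottom vertices $\bar1,\dots,\bar N$. For $0\le a\le N$ consider the lists
$$(1,\dots,a,\overline{a+1},\dots,\bar N),\qquad(\bar1,\dots,\bar a,a+1,\dots,N).$$
The *diagrammatic minor* is $E_a=\sum_{w\in S_N}\operatorname{sgn}(w)D_w$, where $D_w$ joins the $i$th entry of the first list to the $w(i)$th entry of the second.

### Previous results

- Lehrer and Zhang [LZ1, LZ2] proved that for $r\ge N$ the kernel of $F$ is generated by $E_\ell$ in the orthogonal case, and by a quasi-idempotent $\Phi\in B_N$ in the symplectic case. The field has characteristic $0$ or at least $m+2$. They also proved the BMW analogue over $\mathbb C(q)$.
- Hu and Xiao [HX1] treated the symplectic Brauer algebra over all fields, and the symplectic BMW algebra at generic $q$. Hu [H] proved quantum symplectic Schur–Weyl duality for all $q$.
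- In the orthogonal case with characteristic $\ne2$, the kernel is generated by $E_0,\dots,E_\ell$ together [DH, HX2, BEG]. The main theorem of [HX2], conjectured in [LZ1], asserts that $E_\ell$ alone suffices.
- Bowman, Enyang and Goodman [BEG] constructed integral bases of the classical kernels. They expected their method to extend to the quantum symplectic case. They left the quantum orthogonal case open, because $q$-analogues of the diagrammatic minors were not available.
- Other extensions concern generic $q$ [BW] or supergroups in characteristic zero [C, Z].

### A counterexample

The main theorem of [HX2] fails for $m=5$ and $r=6$ in characteristic $3$.

For a subgroup $W\le S_6$, write $W^-=\sum_{w\in W}\operatorname{sgn}(w)w$. The quotient map $B_6\to KS_6$ sends $E_a$ to $(S_a\times S_{6-a})^-$. Let $G=PGL_2(\mathbb F_5)\le S_6$, which is sharply $3$-transitive. Then
$$G^-W^-=|G\cap W|\sum_{w\in GW}\operatorname{sgn}(w)w .$$
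Here $|G\cap W|=6$ if $W$ is the stabiliser of a $3$-subset, and $|G\cap W|=20$ if $W$ is the stabiliser of a point. So in characteristic $3$, the element $G^-$ annihilates the two-sided ideal generated by $(S_3\times S_3)^-$, but does not annihilate $(S_1\times S_5)^-$. Hence $E_1\notin B_6E_3B_6$, although $E_1\in\ker F$.

### New results

Choose integers $t_0,\dots,t_\ell$ with
$$\sum_{a=0}^{\ell}(1+t_a)\,a!\,(N-a)!=\gcd_a\big(a!\,(N-a)!\big).$$
For $N=2$ take $(t_0,t_1)=(-1,0)$. Put $u_i=1+s_i$ and
$$E=\sum_{a\ge N/2}E_a+\sum_{a<N/2}t_aE_a+t_\ell(1-u_{\ell+1}u_\ell)E_\ell(1-u_\ell u_{\ell+1}),\tag{1}$$
where the last term is present only for even $N\ge4$.

**Theorem A.** Let $R$ be any commutative ring. Let $V=R^m$ carry a unimodular symmetric form which is not alternating modulo any maximal ideal. (The last condition is automatic if $m$ is odd or $2\in R^\times$.) Then the kernel of $F$ on the Brauer algebra $B_r$ is zero for $r\le m$, and is the two-sided ideal generated by $E$ for $r>m$.

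For $0\le k\le m$ with $k\equiv m\pmod 2$, put
$$\nu_k=1+q^k\quad(m\text{ even}),\qquad \nu_k=\frac{1+q^k}{1+q}\quad(m\text{ odd}).$$
In the orthogonal case, let $\mathbb A$ be $\mathbb Z[q^{\pm1}]$ with all these $\nu_k$ inverted. In the symplectic case, let $\mathbb A=\mathbb Z[q^{\pm1}]$.

**Theorem B.**

1. There is an element $E$ of the BMW algebra $B_N$ over $\mathbb A$ with the following property. Over every commutative $\mathbb A$-algebra, the kernel of $F$ on $B_r$ is zero for $r<N$ and is generated by $E$ for $r\ge N$. The image is a free direct summand of $\operatorname{End}(V^{\otimes r})$, of the same rank as in the classical case over $\mathbb Q$.
2. In the orthogonal case, let $K$ be a field and $q\in K^\times$, with $\nu_k=0$ for some $2\le k\le m$, $k\equiv m \pmod 2$. Then $F$ already has nonzero kernel on $B_m$.

In the orthogonal case, $E$ is given by (1) in terms of $q$-diagrammatic minors $E_a$. These are constructed in §6 by solving an explicit triangular system.

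Over fields, Theorem B is a necessary and sufficient criterion except in one case, which I do not settle: $m$ even, characteristic $2$, and $\nu_2\nu_4\cdots\nu_m\neq0$.

For a field of characteristic $p\ge0$, let $e$ be the least positive integer with $1+q^{-2}+\dots+q^{-2(e-1)}=0$, or $\infty$ if there is none. Thus $e=p$ when $q=1$ and $p>0$.

**Theorem C.** Work over a field, in the setting of Theorem A or in the orthogonal case of Theorem B(1).

1. The element $E_\ell$ generates the kernel for all $r\ge N$ if and only if either $N<2e$, or all of the following hold: $e=2$, $N$ is odd, and $p=0$ or $N<4p$.
2. The kernel in $B_N$ is generated by an idempotent if and only if $N\le 2e-2$.

In particular, in odd characteristic $p$ the Lehrer–Zhang generator works exactly when $m\le 2p-2$.

## 2. Conventions and quoted facts

Put
$$z=q-q^{-1},\qquad [k]=\frac{q^k-q^{-k}}{z},\qquad \{k\}=1+q^{-2}+\dots+q^{-2(k-1)}.$$
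Factorials $\{k\}!$ and Gaussian binomials $\binom ac_q$ are formed from the numbers $\{k\}$.

**The Kauffman category.** The category $\mathcal K$ has objects $0,1,2,\dots$. The space $\mathcal K(a,b)$ is spanned by unoriented framed tangles with $a$ inputs and $b$ outputs. With $g$ the crossing, the relations are
$$g-g^{-1}=z(1-\cup\cap),\qquad g\,\cup=\theta\,\cup,\qquad \cap\cup=\delta .$$
The parameters $(\theta,\delta)$ are $(q^{1-m},\,1+[m-1])$ in the orthogonal case and $(-q^{-1-m},\,1-[m+1])$ in the symplectic case.

The BMW algebra is $B_r=\mathcal K(r,r)$, with its usual generators $g_i,e_i$. At $q=1$ we recover the Brauer category, with $s_i=g_i$ in the orthogonal case and $s_i=-g_i$ in the symplectic case.

Bending strands gives isomorphisms $\mathcal K(a+1,b)\cong\mathcal K(a,b+1)$ which preserve every tensor ideal. By the basis theorem [MW], one obtains a basis of $\mathcal K(a,b)$ by choosing, for each perfect matching, any loop-free tangle diagram with the minimal number of crossings. This has the following consequence.

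> **(K)** If $a>b$, then $\mathcal K(a,b)$ is spanned by composites $f\circ\cap_{ij}$, where $\cap_{ij}$ joins inputs $i<j$ and passes over the strands between them. The dual statement holds for cups $\cup_{ij}$.

Let $J(r,k)\subset\mathcal K(r,k)$ be the span of the morphisms which factor through an object smaller than $k$. The quotient $B_k/J(k,k)$ is the Hecke algebra $H_k$, in which $(T_i-q)(T_i+q^{-1})=0$. Write $\pi:B_k\to H_k$ for the quotient map.

**The functor $F$.** Let $V$ have basis $v_1,\dots,v_m$, and write $i'=m+1-i$. Put $c_k=q^k$ for $k\le n$. For $k>n$, put $c_k=q^{k-1}$ in the orthogonal case and $c_k=-q^{k+1}$ in the symplectic case. The standard monoidal functor [FRT, T] is given by
$$\cup=\sum_kc_k\,v_k\otimes v_{k'},\qquad \cap(v_i\otimes v_j)=\delta_{ij'}c_j^{-1},$$
$$g(v_i\otimes v_j)=q^{\delta_{ij}-\delta_{ij'}}v_j\otimes v_i+z\,\mathbf 1_{i<j}\,v_i\otimes v_j-z\,\delta_{ij'}\sum_{k<j}\frac{c_k}{c_j}\,v_k\otimes v_{k'}.\tag{2}$$
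For odd $m$, the middle basis vector has been rescaled to remove $q^{1/2}$. We omit $F$ when applying morphisms to vectors.

Give $v_i$ and $v_{i'}$ the weights $\varepsilon_i$ and $-\varepsilon_i$ in $\mathbb Z^n$ for $i\le n$, and give the middle vector weight $0$. All morphisms preserve weights. Order weights first by coordinate sum and then lexicographically. This order is compatible with addition, and $\operatorname{wt}v_1>\dots>\operatorname{wt}v_m$.

**Hecke algebras.** For a composition $\lambda$, put $y_\lambda=\sum_{w\in S_\lambda}(-q)^{-|w|}T_w$, where $|w|$ is the length. Let $\chi$ be the character $T_i\mapsto-q^{-1}$, so that $\chi(y_\lambda)=\prod_i\{\lambda_i\}!$.

The $y_\lambda$ are Murphy's elements for the generators $-q^{-1}T_i$. Let $S^\lambda$ be the corresponding left cell module [M], with canonical generator $z_\lambda$. We use the branching rules in the following form [EG]; see also condition (D6) in [BEG].

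> **(H)** The restriction of $S^\lambda$ to $H_{k-1}$, and its induction to $H_{k+1}$, have filtrations with one factor $S^\mu$ for each $\mu$ obtained by removing, respectively adding, a box. The generator $z_\mu$ is represented by $hz_\lambda$, respectively $h\otimes z_\lambda$, for an element $h$ with $hy_\lambda\in y_\mu H$. Here $H$ is the larger of the two Hecke algebras.

Put $x_a=y_{(a,N-a)}\in H_N$. In the orthogonal case, let $\mathfrak T$ be the ideal generated by $x_0,\dots,x_N$. In the symplectic case, let $\mathfrak T$ be the ideal generated by $x_0$. By [M], $\mathfrak T$ is spanned by the Murphy basis elements whose shapes have at most two parts, respectively one part. It is therefore a direct summand of $H_N$ as a module over the ground ring, and it commutes with base change.

**Paths.** Call a partition $\lambda$ *permissible* if $\lambda_1+\lambda_2\le m$ in the orthogonal case, or $\lambda_1\le n$ in the symplectic case. (Our parts are the column lengths of the usual convention.)

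A *path* is a sequence of partitions which starts at $\varnothing$ and adds or removes one box at each step. It is *closed* if it ends at $\varnothing$, and *permissible* if all its terms are. There are $(2r-1)!!$ closed paths of length $2r$. Let $d_r$ be the number of permissible closed paths of length $r$.

## 3. Generators of the ideal $\mathfrak T$

This section concerns the orthogonal case. Write $H=H_N$ and $u_i=T_i+q^{-1}$. Then
$$\mathfrak u:=\ker\chi=\sum_iHu_i=\sum_iu_iH,\qquad u_ix_a=x_au_i=0\quad(i\ne a).$$
The elements $x_a$ and $x_{N-a}$ are conjugate under the braid which exchanges the two blocks. Put
$$C=\mathfrak T/(\mathfrak u\mathfrak T+\mathfrak T\mathfrak u).$$
This module is spanned by the classes $\bar x_a$.

Let $y=y_{(a,c,N-a-c)}$. Summing over minimal coset representatives gives $x_{a+c}=\alpha y$ and $x_a=y\beta$, with $\chi(\alpha)=\binom{a+c}c_q$ and $\chi(\beta)=\binom{N-a}c_q$. Hence $\alpha x_a=x_{a+c}\beta$, and
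$$\binom{a+c}{c}_q\bar x_a=\binom{N-a}{c}_q\bar x_{a+c}.\tag{3}$$

Over a field we use the $q$-Lucas formula:
$$\binom{ae+b}{ce+d}_q=\binom ac\binom bd_q\qquad(0\le b,d<e).$$

**Lemma 1.** Over $\mathbb Z[q^{\pm1}]$, or over $\mathbb Z$ with $q=1$, the character $\chi$ maps $C$ isomorphically onto a nonzero principal ideal $(D)$.

*Proof.* First pass to any residue field. Let $P\le N+1$ be the largest of $1,e,ep,ep^2,\dots$ in this range; if $p=0$, only $1$ and $e$ are candidates. By the $q$-Lucas and ordinary Lucas formulas,
$$\binom{P-1}c_q\ne0\quad(0\le c<P),\qquad \binom bP_q\ne0\quad(P\le b\le N).$$
For $a<P$, relation (3) with $c=P-1-a$ makes $\bar x_a$ a multiple of $\bar x_{P-1}$. For $a\ge P$, relation (3) for the pair $(a-P,P)$ makes $\bar x_a$ a multiple of $\bar x_{a-P}$. So every fibre of $C$ has dimension at most one.

By Nakayama's lemma, $C$ is locally cyclic. A nonzero homomorphism from a cyclic module over a domain to that domain is injective. Thus $\chi$ identifies $C$ with a nonzero locally principal ideal. Such an ideal is principal, because the ground ring is a Noetherian unique factorisation domain. ∎

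We can therefore choose $t_a$ in the ground ring with
$$\sum_{a=0}^\ell(1+t_a)\{a\}!\,\{N-a\}!=D,$$
taking $(t_0,t_1)=(-1,0)$ when $N=2$. Let $Y\in\mathfrak T$ be the right side of (1), with $x_a$ in place of $E_a$. Then $\chi(Y)=D$.

**Proposition 2.** $\mathfrak T=HYH$.

*Proof.* If $N=2$, then $Y=1$. Assume $N\ge3$, and put $I=HYH$.

Suppose that $N$ is even. The Hecke relation
$$u_\ell u_{\ell+1}u_\ell-u_\ell=u_{\ell+1}u_\ell u_{\ell+1}-u_{\ell+1}$$
shows that its left side annihilates $x_\ell$ on either side. Therefore $u_\ell Y=u_\ell x_\ell$ and $Yu_\ell=x_\ell u_\ell$. So $\mathfrak ux_\ell$ and $x_\ell\mathfrak u$ lie in $I$, and the last term of $Y$ is congruent to $t_\ell x_\ell$ modulo $I$.

For either parity of $N$, it follows that
$$Y'=\sum_{a\ge N/2}x_a+\sum_{a\le N/2}t_ax_a\in I.$$
For $N/2<a<N$ we have $u_aY'=u_ax_a$ and $Y'u_a=x_au_a$. Also $\mathfrak ux_N=x_N\mathfrak u=0$. Using the conjugacy of $x_a$ and $x_{N-a}$, we conclude that $I$ contains $\mathfrak ux_a$ and $x_a\mathfrak u$ for every $a$.

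Hence $I\supset\mathfrak u\mathfrak T+\mathfrak T\mathfrak u$. By Lemma 1, $Y$ generates the quotient $C$. ∎

The next result concerns annihilators of permutation modules. Doty and Nyman [DN] observed that these can depend on the characteristic.

**Proposition 3.** Over a field, $x_\ell$ generates $\mathfrak T$ if and only if the condition in Theorem C(1) holds.

*Proof.* Let $U$ be the natural two-dimensional module of quantum $\mathfrak{sl}_2$ with divided powers $f^{(i)}$. We use the following standard facts [Do].

- The algebra $H$ acts on $U^{\otimes N}$, commuting with the quantum group. Each $u_i$ acts on two adjacent factors by a rank-one operator which kills their weights $\pm2$.
- The weight space of weight $N-2a$ is $M_a\cong Hx_a$.
- The module $U^{\otimes N}$ has a filtration by Weyl modules.

With respect to the symmetrising trace of $H$, we have $(Hx_aH)^\perp=\operatorname{Ann}M_a$. Consequently $x_\ell$ generates $\mathfrak T$ if and only if
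$$\operatorname{Ann}M_\ell=\operatorname{Ann}U^{\otimes N}.\tag{4}$$

*Sufficiency.* Let $a<\ell$. In a Weyl factor with highest vector $v$, the weight space of weight $N-2a$ is zero or is spanned by $f^{(i)}v$ with $i\le a$.

If $N<2e$, then $i+1\le\ell<e$, so $f\cdot f^{(i)}v=[i+1]f^{(i+1)}v\ne0$. Thus $f:M_a\to M_{a+1}$ is injective.

In the other case of the criterion, consider $(f,f^{(2)}):M_a\to M_{a+1}\oplus M_{a+2}$. Since $N-2a\ge3$, the vectors $f^{(i+1)}v$ and $f^{(i+2)}v$ are nonzero. If $i$ is even, then $[i+1]\ne0$. If $i$ is odd, then $f^{(2)}f^{(i)}v$ is a unit times $\frac{i+1}2f^{(i+2)}v$. This is nonzero, because $p=0$ or $(i+1)/2<p$. So the map is injective.

In both cases, (4) follows by descending induction on $a$, using $M_a\cong M_{N-a}$.

*Necessity.* By Lemma 1, $C$ is one-dimensional over the field. Relation (3) gives $\bar x_\ell=0$ in each of the following cases:

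- $N=2e$, where $\{e\}\bar x_{e-1}=\{e+1\}\bar x_e$;
- $N=2e+1$ with $e\ge3$, where $\{e\}\bar x_{e-1}=\{e+2\}\bar x_e$;
- $N=4p+1$ with $e=2$ and $p>0$, where $p\,\bar x_{2p-2}=(p+1)\bar x_{2p}$.

So (4) fails in these cases.

Failure for $N$ implies failure for $N+2$. Indeed, suppose that $h$ kills $M_\ell$ but not $U^{\otimes N}$. Then $hu_{N+1}$ is nonzero on $U^{\otimes(N+2)}$ and kills its weight space of weight $N-2\ell$. This covers all the remaining values of $N$. ∎

## 4. An upper bound

From now on we treat both the orthogonal and the symplectic case. The following argument adapts the use of permissible paths in [BEG]. It requires information about the ideal only in the Hecke quotient.

**Proposition 4.** Over any commutative ground ring, let $\mathcal I$ be a tensor ideal of $\mathcal K$ with $\pi(\mathcal I(N,N))\supset\mathfrak T$. Put $\mathcal Q=\mathcal K/\mathcal I$. Then $\mathcal Q(r,0)$ is spanned by $d_r$ elements.

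*Proof.* Let $D(r,k)$ be the quotient of $\mathcal Q(r,k)$ by the image of $J(r,k)$. It is a left $H_k$-module. There is an exact sequence
$$\operatorname{Ind}D(r,k-1)\longrightarrow D(r+1,k)\longrightarrow\operatorname{Res}D(r,k+1)\longrightarrow0,\tag{5}$$
whose first term is zero for $k=0$. The first map is $h\otimes f\mapsto h(f\otimes1)$, and the second bends the last input upwards.

To check exactness, note that by (K) the space $J(r,k+1)$ is spanned by the morphisms $\cup_{ij}f$. After bending back, those with $j\le k$ span $J(r+1,k)$. Those with $j=k+1$ become $\beta(f\otimes1)$ for a braid $\beta$. Conversely, every $h(f\otimes1)$ bends into $J(r,k+1)$.

Call a finite filtration $(X_i)$ of an $H_k$-module $X$ *adapted*, with labels $\lambda^{(i)}$, if there are surjections $S^{\lambda^{(i)}}\to X_i/X_{i-1}$ sending $z_{\lambda^{(i)}}$ to the class of an element of $X_i\cap y_{\lambda^{(i)}}X$. Adapted filtrations have three properties.

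- They pass to quotients. They also combine in extensions, because an element $y_\lambda\bar x$ of a quotient lifts to $y_\lambda x$.
- By (H), they pass to restriction and induction. Each label is replaced by all the partitions obtained by removing, respectively adding, a box.
- If $y_\lambda X=0$, then all factors labelled $\lambda$ vanish and can be deleted.

If $\lambda\vdash k$ is not permissible, then $y_\lambda$ is a multiple of a copy of one of the generators $x_a$ of $\mathfrak T$, placed on $N$ consecutive strands. Hence $y_\lambda\in\pi(\mathcal I(k,k))$, and $y_\lambda D(r,k)=0$.

The module $D(0,0)$ is cyclic, and $D(0,k)=0$ for $k>0$. By (5) and induction on $r$, the module $D(r,k)$ has an adapted filtration with one label for each permissible path of length $r$ ending at a partition of $k$. Taking $k=0$ proves the proposition. ∎

## 5. A lower bound

### Antisymmetrisers

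For $1\le k<N-1$, put $\kappa_k=z/(1+q^{m-2k})$ in the orthogonal case and $\kappa_k=0$ in the symplectic case. These elements lie in $\mathbb A$; for odd $m$, use $z=(1+q)(1-q^{-1})$. Define elements over $\mathbb A$ by
$$b_1=1,\qquad b_{k+1}=1-q^{-1}b_k(g_k+\kappa_ke_k),\qquad A_k=b_kb_{k-1}\cdots b_1 .$$
Then $\pi(A_k)=y_{(k)}$.

In the orthogonal case we use the known antisymmetrising idempotents $P_k\in B_k$ over $\mathbb Q(q)$ ([TW]; see also [OP, §2.1]). They satisfy $g_iP_k=P_kg_i=-q^{-1}P_k$ for $i<k$, and are given by $P_1=1$ and
$$\{k+1\}P_{k+1}=P_k-q^{-1}\{k\}P_k(g_k+\kappa_ke_k)P_k.\tag{6}$$
By induction, $A_k=\{k\}!\,P_k$. Indeed, substitute $\{k\}P_k=b_kP_{k-1}$ in (6), and commute $P_{k-1}$ past $g_k+\kappa_ke_k$.

For $0\le k<N$, with $A_0=1$, put
$$\xi_k=v_1\otimes\dots\otimes v_k,\qquad\omega_k=A_k\xi_k,\qquad\Lambda^k=A_kV_{\mathbb Q(q)}^{\otimes k}.$$
Let $\eta_k$ be the coefficient of $\xi_k$ in $\omega_k$. We have
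$$b_k(\Lambda^{k-1}\otimes V)=\Lambda^k\subset\Lambda^{k-1}\otimes V,\qquad b_k(\omega_{k-1}\otimes v_k)=\omega_k.\tag{7}$$
In the orthogonal case the inclusion follows from (6). In the symplectic case it follows from $A_k=\sum_w(-q)^{-|w|}g_w$.

**Lemma 5.** The largest weight of $\Lambda^k$ is $\operatorname{wt}\xi_k$, and its weight space is spanned by $\omega_k$. Moreover
$$\eta_k=q^{-k(k-1)}\quad(2k\le m),\qquad \eta_k=q^{-k(k-1)}\frac{\nu_{2k-m}}{\nu_{m-2n}}\quad(2k>m).\tag{8}$$
In particular, $\eta_k$ is a unit of $\mathbb A$.

*Proof.* Consider the orthogonal case first. The idempotent $P_k$ is regular at $q=1$, where it becomes the classical antisymmetriser. So $\Lambda^k$ has the weight multiplicities of the classical exterior power, and $\omega_k\ne0$. This proves the first assertion.

Fix $1\le k<m$. On the weight space of $\xi_k$ in $V^{\otimes k}$, write $P_k=w\otimes w^*$ with $w^*(w)=1$. Let $\Pi_i$ be the projection onto tensors whose last factor is $v_i$, and put $p_i=w^*(\Pi_iw)$. Then $\sum_ip_i=1$. Since $w\in\Lambda^{k-1}\otimes V$, the first assertion gives $p_i=0$ for $i>k$.

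Let $G(i,j)$ be the diagonal entry of $g+\kappa_k\cup\cap$ at $v_i\otimes v_j$. By (6),
$$\rho_j:=\{k+1\}\,(w^*\otimes v_j^*)P_{k+1}(w\otimes v_j)=1-q^{-1}\{k\}\sum_ip_iG(i,j).$$
Since $P_{k+1}=P_kP_{k+1}P_k$, we have $\eta_{k+1}=\rho_{k+1}\eta_k$. For $j\le k$ we have $\rho_j=0$, because $w\otimes v_j$ has weight greater than $\operatorname{wt}\xi_{k+1}$.

By (2), if $j\ne i'$, then $G(i,j)$ equals $z$, $q$ or $0$ according as $i<j$, $i=j$ or $i>j$. If $i<j=i'$, then $G(i,j)=z+(\kappa_k-z)c_i/c_j$.

If $2k<m$, it follows that $\rho_{k+1}=1-q^{-1}\{k\}z=q^{-2k}$.

If $2k\ge m$, put $h=m-k=(k+1)'$. For $j\le h$ we have $j'>k$, so the equation $\rho_j=0$ reads
$$qp_j+z\sum_{i<j}p_i=q/\{k\}.$$
Hence $p_j=q^{2-2j}/\{k\}$ for $j\le h$. As $c_h/c_{k+1}=q^{m-2k}$, we obtain
$$\rho_{k+1}=q^{-2k}-q^{1-2h}q^{m-2k}(\kappa_k-z)=q^{-2k}\,\frac{1+q^{2k+2-m}}{1+q^{2k-m}}.$$
Multiplying these ratios gives (8).

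In the symplectic case, the weights with the maximal coordinate sum $k$ come from tensors in $v_1,\dots,v_n$. On these tensors $A_k$ acts exactly as in the orthogonal case with $m=2n$. Both assertions follow. ∎

### Triangular families

The following construction is in the style of Libedinsky's light leaves and Elias's light ladders [El].

**Proposition 6.** For each permissible closed path $t$ of length $r$ there are $L_t\in\mathcal K(r,0)$ and $\tau_t\in V^{\otimes r}$, defined over $\mathbb A$, with the following properties.

1. For a suitable order on paths, the matrix $(L_s(\tau_t))_{s,t}$ is triangular with unit diagonal entries.
2. If $t$ is at $\lambda$ after $i$ steps, then $L_t=f\circ(f'\otimes1_{r-i})$ for some $f$ and some $f'\in\mathcal K(i,|\lambda|)$.

*Proof.* Put $\Lambda^\lambda=\bigotimes_i\Lambda^{\lambda_i}$ and $\omega_\lambda=\bigotimes_i\omega_{\lambda_i}$. The vector $\omega_\lambda$ spans the largest weight space of $\Lambda^\lambda$, and one of its coefficients is a unit.

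A braid exchanging two blocks maps $\Lambda^a\otimes\Lambda^b$ onto $\Lambda^b\otimes\Lambda^a$. It preserves weights and is invertible over $\mathbb A$. It therefore sends $\omega_a\otimes\omega_b$ to a unit multiple of $\omega_b\otimes\omega_a$.

*Single steps.* A step $\lambda\to\mu$ changes a part $c$, possibly zero, to $c\pm1$. Define its *letter* to be $j=c+1$ for an increase, and $j=c'$ for a decrease.

Define $S_{\lambda\mu}\in\mathcal K(|\lambda|+1,|\mu|)$ as follows. Braid the block of size $c$ next to the last strand. Apply $b_{c+1}$ for an increase, or cap the last two strands for a decrease. Then braid the block back.

By (7), $S_{\lambda\mu}$ maps $\Lambda^\lambda\otimes V$ into $\Lambda^\mu$. Moreover,
$$S_{\lambda\mu}(\omega_\lambda\otimes v_j)\in\mathbb A^\times\omega_\mu,\qquad S_{\lambda\mu}(\omega_\lambda\otimes v_i)=0\quad(i<j).\tag{9}$$
The second statement holds by weights. The first follows from (7) for an increase. For a decrease, $(1\otimes\cap)(\omega_c\otimes v_{c'})$ lies in the largest weight space of $\Lambda^{c-1}$, and its coefficient at $\xi_{c-1}$ is $\eta_c$ times a unit. So Lemma 5 applies.

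*Steps with the same letter.* Suppose two different permissible steps from $\lambda$ have the letter $j$. One increases a part $j-1$, and the other decreases a part $m+1-j$. This cannot happen in the symplectic case.

In the orthogonal case these must be the same part, since otherwise the increase produces two parts with sum $m+1$. Hence $m=2n$, $\lambda_1=n>\lambda_2$ and $j=n+1$. The two steps lead to $\mu^\pm=(n\pm1,\lambda_2,\dots)$. Call them *exceptional*.

For even $m$ in the orthogonal case, let $\sigma$ exchange $v_n$ and $v_{n+1}$ and fix the other basis vectors. By the formulas in §2, its diagonal action commutes with all morphisms. It fixes $\omega_c$ for $c<n$. It preserves the line spanned by $\omega_{n+1}$, and acts on it by $-1$, as one sees at $q=1$. Thus $\sigma\omega_{\mu^\pm}=\mp\omega_{\mu^\pm}$.

*Paths.* Define $L_t$ and $\tau_t$ for all permissible paths, starting with $1$ for the empty path. If $t$ is $t_0$ followed by a step $\lambda\to\mu$ with letter $j$, put
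$$L_t=S_{\lambda\mu}(L_{t_0}\otimes1),\qquad\tau_t=\tau_{t_0}\otimes v_j.$$
For an exceptional step to $\mu^\pm$, put instead $\tau_t=(1\mp\sigma)(\tau_{t_0}\otimes v_j)$.

By (9) and induction, $L_t(\tau_t)\in\mathbb A^\times\omega_\mu$. An exceptional step contributes the factor $2=\nu_0$, which is a unit.

Order paths of the same length lexicographically by their steps. Steps are compared by their letters, and a tie is broken by putting $\mu^+$ first. If $s>t$, consider the first step at which they differ. If the letter of $s$ is larger there, (9) gives zero. If the letters agree, we get zero because $(1\mp\sigma)\omega_{\mu^\mp}=0$. Later steps preserve this vanishing, since $\sigma$ commutes with all morphisms. So $L_s(\tau_t)=0$.

This proves (1), and (2) holds by construction. ∎

## 6. Proofs of Theorems B(1), A and C

### The $q$-diagrammatic minors

**Proposition 7.** Over $\mathbb A$, the map $F$ is injective on $J(N,N)$. There is a unique $E_a\in B_N$ with $F(E_a)=0$ and $\pi(E_a)=x_a$. Here $0\le a\le N$ in the orthogonal case, and $a=0$ in the symplectic case.

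*Proof.* Identify $B_N$ with $\mathcal K(2N,0)$ by bending. Let $\mathcal P$ be the set of closed paths of length $2N$ whose middle partition has size less than $N$. Every partition on such a path has size less than $N$, so the path is permissible. We have
$$|\mathcal P|=(2N-1)!!-N!=\operatorname{rank}J(N,N).$$
By Proposition 6(2), $L_t\in J(N,N)$ for $t\in\mathcal P$. By Proposition 6(1), evaluation at the vectors $\tau_t$ is a surjection $J(N,N)\to\mathbb A^{\mathcal P}$. Since the ranks agree, it is an isomorphism. This gives injectivity and uniqueness.

Choose any lift $\hat x_a\in B_N$ of $x_a$, and put
$$E_a=\hat x_a-\sum_{s\in\mathcal P}\gamma_sL_s,\qquad\text{where}\quad\sum_{s\in\mathcal P}\gamma_sL_s(\tau_t)=\hat x_a(\tau_t)\quad(t\in\mathcal P).$$
This triangular system has a unique solution over $\mathbb A$, and over every extension of $\mathbb A$. To prove $F(E_a)=0$, it therefore suffices to find some lift of $x_a$ in $\ker F$ over the extension $\mathbb Q[[q-1]]$.

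At $q=1$ over $\mathbb Q$, the kernel contains an idempotent with Hecke image $x_a/\chi(x_a)$. By [LZ2, §§5–6], it is the classical minor divided by $a!\,(N-a)!$, or $\Phi/N!$ in the symplectic case. Lift it to an idempotent $\epsilon\in B_N$ over $\mathbb Q[[q-1]]$.

As in [LZ2, §8], $F(\epsilon)=0$, because it is an idempotent matrix divisible by $q-1$. The idempotents $\pi(\epsilon)$ and $x_a/\chi(x_a)$ are congruent modulo $q-1$, hence conjugate. So $x_a$ lies in the ideal $\pi(\ker F)$. ∎

### From tensor ideals to two-sided ideals

**Lemma 8.** Let $\mathcal I$ be a tensor ideal generated by $M=\mathcal I(N,N)$, with $\mathcal I(c,d)=0$ for $c+d<2N$. Then $\mathcal I(r,r)=B_r(M\otimes1_{r-N})B_r$ for $r\ge N$.

*Proof.* By naturality of the braiding, $\mathcal I(r,r)$ is spanned by composites
$$f\,(x\otimes1_j)\,h,\qquad x\in\mathcal I(c,d),\quad c+d=2N.$$
Suppose that $d+j>r$. By (K) we may assume that $f=f'\cap_{ab}$. There are three cases.

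- If $b\le d$, the composite vanishes, because $\mathcal I(c,d-2)=0$.
- If $a>d$, the cap passes $x$ and can be absorbed into $h$. This lowers $j$ by two.
- If $a\le d<b$, write $\cap_{ab}=\cap_{d,d+1}(\beta\otimes\beta')$ with braids $\beta,\beta'$. Absorb $\beta'$ into $h$. Then $\cap_{d,d+1}(\beta x\otimes1_j)=x'\otimes1_{j-1}$ with $x'\in\mathcal I(c+1,d-1)$.

The dual argument applies if $c+j>r$. By induction on $j$, we may thus assume that $c+j\le r$ and $d+j\le r$.

By symmetry, suppose $d=N+k$ with $k\ge0$. Bending $k$ strands writes $x=(x_0\otimes1_k)h'$ with $x_0\in M$. So our composite factors through $y=x_0\otimes1_{k+j}\in B_{d+j}$, where $d+j\le r$ and $d+j\equiv r\pmod 2$.

The zigzag identity shows that $y$ factors through $y\otimes1_2$. Repeating this, the composite factors through $x_0\otimes1_{r-N}$. ∎

### Proof of Theorem B(1)

Let $\mathcal I\subset\ker F$ be the tensor ideal over $\mathbb A$ generated by the elements $E_a$ of Proposition 7, and put $\mathcal Q=\mathcal K/\mathcal I$.

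By Proposition 4, $\mathcal Q(r,0)$ is spanned by $d_r$ elements. By Proposition 6, evaluation at the $\tau_t$ maps it onto $\mathbb A^{d_r}$. So this evaluation is an isomorphism. After bending, it follows that every $\mathcal Q(a,b)$ is free of rank $d_{a+b}$, and that $F$ is split injective on it. Hence $\ker F=\mathcal I$, and this equality persists after every base change.

All closed paths of length less than $2N$ are permissible. Thus $\mathcal I(c,d)=0$ for $c+d<2N$.

The rank of $M=\mathcal I(N,N)$ is the number of non-permissible closed paths of length $2N$. These paths are pairs of standard tableaux of the same non-permissible shape of size $N$. So $M$ and $\mathfrak T$ have the same rank. By Proposition 7, $\pi$ is injective on $M$, and $\pi(M)\supset\mathfrak T$. Since $\mathfrak T$ is a direct summand of $H_N$, we obtain an isomorphism of $B_N$-bimodules
$$\pi:M\xrightarrow{\ \sim\ }\mathfrak T.\tag{10}$$

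In the symplectic case, put $E=E_0$. In the orthogonal case, define $E$ by (1), with $u_i=g_i+q^{-1}$ and with the $t_a$ of §3, so that $\pi(E)=Y$. By (10) and Proposition 2, $E$ generates $M$. Lemma 8 completes the proof. ∎

### Proof of Theorem A

Work in the Brauer category over $\mathbb Z$. Let $\mathcal I$ be the tensor ideal generated by the antisymmetriser $E_0$. It contains all the classical minors $E_a$, and $\pi(E_a)=x_a$. Put $\mathcal Q=\mathcal K/\mathcal I$.

By Proposition 4, $\mathcal Q(r,0)$ is spanned by $d_r$ elements. By Proposition 6, specialised to $q=1$ over $\mathbb Q$, its rank is at least $d_r$. So it is free of rank $d_r$.

The arguments just given now show that $\mathcal I(c,d)=0$ for $c+d<2N$, and that (10) holds over $\mathbb Z$. (Injectivity in (10) can be checked over $\mathbb Q$.) By Proposition 2 and Lemma 8, $E$ generates $\mathcal I(r,r)$ for $r\ge N$.

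It remains to show that $F$ is injective on $\mathcal Q\otimes R$. A map of finite free modules which is injective modulo every maximal ideal is split injective. So we may assume that $R$ is an algebraically closed field. The form, being non-alternating, then has an orthonormal basis.

Identify $\mathcal K(2r,0)$ with the span of the monomials $\prod X_{ij}$ indexed by perfect matchings, where $X$ is a generic symmetric $2r\times2r$ matrix. Such a polynomial lies in $\ker F$ exactly when it vanishes on all matrices $Z^{\mathsf T}Z$, with $Z$ of size $m\times2r$.

These matrices include all non-alternating symmetric matrices of rank at most $m$. The latter form a nonempty open subset of the variety defined by the $(m+1)$-minors of $X$. By Kutz's theorem [K], the ideal of these minors is prime over every field. Hence the polynomial lies in that ideal.

Now take the component of degree one in each index. This expresses the polynomial as a linear combination of products of a minor, with disjoint row and column sets, and a matching of the remaining indices. All such products lie in $\mathcal I\otimes R$. ∎

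### Proof of Theorem C

The isomorphism (10) survives base change. Part (1) therefore follows from Proposition 3 and Lemma 8.

If $N\le2e-2$, then $\chi(x_\ell)\ne0$. By (10), $E_\ell/\chi(x_\ell)$ is an idempotent, and it generates the kernel by part (1).

If $N\ge2e-1$, then $\chi(x_a)=0$ for every $a$, so $\mathfrak T^2\subset\mathfrak u\mathfrak T$. By Lemma 1, $\mathfrak u\mathfrak T\ne\mathfrak T$. Hence $M^2\ne M$, and $M$ is not generated by an idempotent. ∎

## 7. Proof of Theorem B(2)

Non-injectivity of $F$ on $B_m$ is the vanishing of certain minors of a matrix over $\mathbb Z[q^{\pm1}]$, so it is preserved by specialisation. Each $\nu_k$ with $k\ge2$ is a product of cyclotomic polynomials. We may therefore assume that $q$ is specialised to a complex root of unity $\zeta\ne\pm1$ with $\zeta^k=-1$.

Take $k\le m$ maximal subject to $k\equiv m\pmod2$ and $\zeta^k=-1$. Put $i=(m-k)/2$ and $j=(m+k)/2$. If $e$ is the order of $\zeta^2$, maximality gives $k+2e>m$. So $i<e$, and $[i]!$ does not vanish at $\zeta$.

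We work over $\mathbb Q(q)$ and show that $F(A_j/\eta_j)$ is regular at $\zeta$.

**Step 1: the entries of $F(A_m/\eta_m)$ lie in $\mathbb Z[q^{\pm1}]$.** Since $\Lambda^m$ is a line, we can write $F(A_m)=\omega_m\otimes\varphi$ with $\varphi(\xi_m)=1$. The functional $\varphi$ kills the images of all the operators $g_s+q^{-1}$.

By (2), modulo the image of $g+q^{-1}$, each $v_a\otimes v_b$ with $a\ge b$ is a $\mathbb Z[q^{\pm1}]$-combination of lexicographically smaller tensors. For $a=b=a'$, this uses $z/(1+q^{-1})=q-1$. The only strictly increasing word of length $m$ is $\xi_m$. Hence all entries of $\varphi$ lie in $\mathbb Z[q^{\pm1}]$.

Rotate $\varphi$ through a half turn, using nested cups. This gives a vector over $\mathbb Z[q^{\pm1}]$ whose coefficient at $\xi_m$ is a power of $q$. Every $g_s$ acts on it by $-q^{-1}$, so it is fixed by $P_m$. It is therefore a power of $q$ times $\omega_m/\eta_m$. This proves Step 1.

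**Step 2: partial traces.** Let $\operatorname{ptr}$ close the last strand. Applying it to (6) gives
$$\operatorname{ptr}A_{s+1}=\big(\delta-q^{-1}\{s\}(q^{m-1}+\kappa_s)\big)A_s=q^{-s-1}[m-s]\,\frac{1+q^{2s+2-m}}{1+q^{2s-m}}\,A_s.$$
For $m/2\le s<m$, formula (8) turns this into
$$\operatorname{ptr}(A_{s+1}/\eta_{s+1})=q^{s-1}[m-s]\,A_s/\eta_s .$$
Apply this $i$ times to $A_m/\eta_m$. By Step 1, $[i]!\,F(A_j/\eta_j)$ has entries in $\mathbb Z[q^{\pm1}]$. So $F(A_j/\eta_j)$ is regular at $\zeta$.

**Step 3: a kernel element.** By (8), $\eta_j$ vanishes at $\zeta$. The coefficient of $1$ in $\pi(A_j/\eta_j)$ is $1/\eta_j$. So $A_j/\eta_j$ has a pole at $\zeta$, say of order $d\ge1$.

The element $(q-\zeta)^dA_j/\eta_j$ then specialises to a nonzero element of $B_j\subset B_m$. By Step 2, it acts as zero. ∎
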